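\documentclass{amsart}

\usepackage{amssymb,amsfonts,mathtools}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RV}{RV}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Tcut}{T_{\mathrm{cut}}}

\numberwithin{equation}{section}

\title[The weighted Fenchel--Willmore--Chen inequality]{The weighted Fenchel--Willmore--Chen inequality from a single second variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Fenchel--Willmore--Chen inequality of Lee and Wei, which holds in any codimension under a lower bound on the weighted intermediate Ricci curvature. We apply the second variation formula once, and observe that the tangential test fields are at least as long as the normal ones. The same computation gives the equality case.
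\end{abstract}

\maketitle

A closed submanifold $\Sigma^n$ of Euclidean space, with mean curvature vector $\vec H=\frac1n\tr\II$, satisfies
\[
\int_\Sigma|\vec H|^n\,d\sigma\ge|\mathbb S^n|.
\]
This is due to Fenchel \cite{Fenchel} for space curves, to Willmore \cite{Willmore} for surfaces in $\mathbb R^3$, and to Chen \cite{Chen} in general.

In a curved ambient space the right-hand side acquires an asymptotic volume ratio. Agostiniani, Fogagnolo and Mazzieri \cite{AFM} proved such an inequality for hypersurfaces when $\Ric\ge0$, and Wang \cite{Wang} reproved it in the manner of Heintze--Karcher \cite{HK}. Borghini--Fogagnolo \cite{BF} treated substatic manifolds. In higher codimension, the tube estimate of Chahine \cite{Chahine} and the inequality of Ji--Kwong \cite{JK} assume a bound on a $k$-Ricci curvature, with $k$ depending on the codimension. Pan--Yi \cite{PY} showed that $k=n$ always suffices. Lee--Wei \cite{LW} then allowed an arbitrary weight and a negative lower bound. The purpose of this note is to give a simpler proof of their theorem.

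Let $(M^{n+m},g,e^{-f}d\vol)$ be a complete smooth metric measure space and $\Sigma^n$ a closed immersed submanifold, where $n,m\ge1$. Throughout,
\[
N:=n+m-1.
\]
For a unit vector $v$ and an $n$-plane $P\perp v$ with orthonormal basis $e_1,\dots,e_n$, the weighted $n$-Ricci curvature is
\[
\Ric^1_{n,f}(v,P)=\Ric_n(v,P)+\frac nN\Hess f(v,v)+\frac n{N^2}\,df(v)^2,
\]
where $\Ric_n(v,P)=\sum_{i=1}^n\sec(v,e_i)$. With the convention $\II(X,Y)=(\nabla_XY)^\perp$, set
\[
\vec H_f=\vec H+\frac{(\nabla f)^\perp}{N},\qquad d\mu_f=e^{-\frac{N+2}{N}f}\,d\vol .
\]
For $(x,y)$ in the unit normal bundle $S^\perp\Sigma$, let $\gamma_{x,y}(t)=\exp_x(ty)$. Its cut time and its reparametrized length are
\[
\Tcut(x,y)=\sup\{t\ge0:\dist(\gamma_{x,y}(t),\Sigma)=t\},\qquad
s_{x,y}(t)=\int_0^te^{-\frac2Nf(\gamma_{x,y}(\tau))}\,d\tau .
\]
Let $\sn_K$ be the solution of $h''+Kh=0$ with $h(0)=0$ and $h'(0)=1$, and let $\cs_K=\sn_K'$. As in \cite{LW}, the tubes around $\Sigma$ and the weighted relative volume ratio are
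\begin{gather*}
C_S(\Sigma)=\{\gamma_{x,y}(t):(x,y)\in S^\perp\Sigma,\ 0<t<\Tcut(x,y),\ s_{x,y}(t)<S\},\\
\RV_{\mu,K}(\Sigma)=\limsup_{S\to\infty}\frac{\mu_f(C_S(\Sigma))}{\int_0^S\sn_K^N(s)\,ds}.
\end{gather*}

\begin{thm}[Lee--Wei {\cite[Theorem 0.1]{LW}}]\label{main}
Let $(M^{n+m},g,e^{-f}d\vol)$ be complete and noncompact, and suppose that
\begin{equation}\label{curv}
\Ric^1_{n,f}\ge nKe^{-\frac{4f}N}
\end{equation}
for a constant $K\le0$. Then every closed immersed submanifold $\Sigma^n$ satisfies
\begin{equation}\label{FWC}
\int_\Sigma e^{f(x)}\int_{S_x^\perp\Sigma}\Big(\sqrt{-K}\,e^{-\frac{2f(x)}N}-\langle\vec H_f(x),y\rangle\Big)_+^n\,dy\,d\sigma(x)\ \ge\ \RV_{\mu,K}(\Sigma).
\end{equation}
\end{thm}

Proposition~\ref{equality} below recovers their description of the equality case.

\begin{rem}[The idea]\label{idea}
The difficulty is that, when $m-1<n$, the hypothesis does not bound the sum of the curvatures in the $m-1$ normal directions orthogonal to a normal geodesic. Suppose for the moment that $f=0$ and $K=0$, and denote the tangential and normal curvature sums by $\rho^\top$ and $\rho^\perp$. Test fields of length $u$ in the tangential directions and $v$ in the normal directions bring into the second variation the term
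\[
u^2\rho^\top+v^2\rho^\perp=(u^2-v^2)\,\rho^\top+v^2\Ric .
\]
The usual test fields satisfy $u\ge v\ge0$. So no bound on $\rho^\perp$ is needed.
\end{rem}

\begin{rem}[Earlier proofs]
The proof in \cite{LW} starts from the Pan--Yi factorization of the normal Jacobian into the Jacobian of $\exp_x$ and a Hessian determinant. The factors are then controlled by a weighted partial Hessian comparison, the arithmetic--geometric mean inequality, a differential inequality from \cite{PY}, and weighted Bishop comparisons in two dimensions, $n$ and $N$. In the unweighted setting, Kwong--Lee--Ricci \cite{KLR} prove the factorization and then estimate each factor by the index lemma, keeping curvature remainders. They also saw that the factorization can be avoided: according to their introduction, a second derivation by scalar Riccati comparison recovers the case $f=0$, $K=0$.

The proof below needs no factorization, no Riccati comparison, no comparison theorem for the distance from a point, and no inequality between means. It treats all $f$, $K$ and $m$ at once.
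\end{rem}

\begin{rem}[Sources of the method]
Estimating the normal Jacobian by inserting model fields into the index form is the method of Heintze--Karcher \cite{HK}; see Kwong \cite[Theorem 12]{Kwong} for a quantitative version. Pan and Yi report in their introduction that they did not succeed in running this method under a bound on $\Ric_n$ alone. Our contribution is to show that the regrouping in Remark~\ref{idea} makes it work. The parameter $s$ and the measure $\mu_f$ come from Wylie--Yeroshkin \cite{WY}, and a Heintze--Karcher theorem for weighted sectional curvature was proved by Kennard--Wylie--Yeroshkin \cite[Section 4.5]{KWY}. The function $\kappa$ in \eqref{kappa} appears in the rigidity discussion of \cite{LW}, and our final integration is the same as theirs.
\end{rem}

For $K=0$ the inner integral in \eqref{FWC} can be evaluated.

\begin{cor}[\cite{LW}]\label{flat}
If $\Ric^1_{n,f}\ge0$, then
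\[
\int_\Sigma e^f|\vec H_f|^n\,d\sigma\ge\frac{|\mathbb S^n|}{|\mathbb S^{N}|}\RV_{\mu,0}(\Sigma).
\]
\end{cor}

\section{Proof of Theorem~\ref{main}}

We first bound the Jacobian of the normal exponential map along one geodesic, assuming that $\Ric_n$ is bounded below by a function of the arc length. The weight enters only through the choice of that function. We then integrate over the tube.

\subsection{The normal exponential map and the index form}
Let $\Phi(x,y,t)=\gamma_{x,y}(t)$. Fix $(x,y)\in S^\perp\Sigma$ with $T:=\Tcut(x,y)>0$, write $\gamma=\gamma_{x,y}$, and let $J(t)=|\det D\Phi_{(x,y,t)}|$ be the Jacobian with respect to $dt\,dy\,d\sigma$. When $m=1$, $dy$ is counting measure. Choose a parallel orthonormal frame $E_1,\dots,E_N$ of $(\gamma')^\perp$ such that $E_1(0),\dots,E_n(0)$ span $T_x\Sigma$.

Call a smooth field $Z$ along $\gamma$ \emph{admissible} if $Z\perp\gamma'$ and $Z(0)\in T_x\Sigma$. On admissible fields, the index form over $[0,r]$ is
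\[
I_r(Y,Z)=-\langle\II(Y(0),Z(0)),y\rangle+\int_0^r\big(\langle Y',Z'\rangle-\langle R(Y,\gamma')\gamma',Z\rangle\big)\,dt .
\]
A \emph{$\Sigma$-Jacobi field} is an admissible Jacobi field $Y$ with $\langle Y'(0),e\rangle=-\langle\II(Y(0),e),y\rangle$ for all $e\in T_x\Sigma$. For such a field, integration by parts gives
\begin{equation}\label{parts}
I_r(Y,Z)=\langle Y'(r),Z(r)\rangle\qquad\text{for all admissible }Z.
\end{equation}

We use two textbook facts, neither of which involves a curvature assumption; see \cite[Chapter 11]{BC} or \cite{Sakai}. For an immersion, apply them to a small embedded piece of $\Sigma$ around $x$.

\begin{enumerate}
\item[(a)] The $\Sigma$-Jacobi fields have a basis $X_1,\dots,X_N$ determined by
\[
\big(X_i(0),X_i'(0)^\perp\big)=
\begin{cases}
(E_i(0),0),& i\le n,\\
(0,E_i(0)),& i>n.
\end{cases}
\]
The differential $D\Phi_{(x,y,t)}$ sends $\partial_t$ to $\gamma'(t)$. It sends the lift of $E_i(0)$ to $S^\perp\Sigma$ (horizontal for $i\le n$, vertical for $i>n$) to $X_i(t)$. Hence $J=|X_1\wedge\dots\wedge X_N|$, and $J(t)/t^{m-1}\to1$ as $t\to0^+$.

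\item[(b)] Let $0<r<T$. Since $\gamma$ minimizes the distance from $\Sigma$ beyond time $r$, the point $\gamma(r)$ is not focal and the second variation is nonnegative. That is, $J(r)>0$, and $I_r(Z,Z)\ge0$ for every admissible $Z$ with $Z(r)=0$.
\end{enumerate}

\subsection{Jacobian comparison}
For constant $\kappa$, the following estimate is due to Pan--Yi \cite[Theorem 1.1(ii)]{PY}.

\begin{prop}[Comparison under a variable bound on $\Ric_n$]\label{comparison}
Let $\kappa$ be a smooth function on $[0,T)$, and suppose that $\Ric_n(\gamma'(t),P)\ge n\kappa(t)$ for all $t\in[0,T)$ and all $n$-planes $P\perp\gamma'(t)$. Let $a$ and $b$ be the solutions of $w''+\kappa w=0$ with
\begin{equation}\label{initial}
a(0)=1,\quad a'(0)=-\langle\vec H(x),y\rangle,\qquad b(0)=0,\quad b'(0)=1.
\end{equation}
Then on $(0,T)$ the functions $a$ and $b$ are positive, the ratio $J/(a^nb^{m-1})$ is nonincreasing, and
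\[
J\le a^nb^{m-1}.
\]
\end{prop}

\begin{proof}
Put $\rho_\ell=\sum_{i=1}^\ell\big(\sec(\gamma',E_i)-\kappa\big)$. By hypothesis $\rho_n\ge0$. Averaging the hypothesis over all $n$-element subsets of the frame gives $\rho_N\ge0$.

Fix $r\in(0,T)$ such that $a>0$ on $[0,r]$. The Wronskian $ab'-a'b$ equals $1$, so $(b/a)'=a^{-2}$, and $b/a$ increases from $0$ on $[0,r]$. Hence $b(r)>0$, and the functions $u=a/a(r)$ and $v=b/b(r)$ satisfy
\begin{equation}\label{order}
0\le v\le u\quad\text{on }[0,r],\qquad u(r)=v(r)=1 .
\end{equation}
Consider the admissible fields
\[
Z_i=uE_i\quad(i\le n),\qquad Z_i=vE_i\quad(i>n).
\]
Since $J(r)>0$, there are $\Sigma$-Jacobi fields $Y_i$ with $Y_i(r)=E_i(r)=Z_i(r)$. By (b) and \eqref{parts},
\begin{equation}\label{second}
0\le I_r(Z_i-Y_i,Z_i-Y_i)=I_r(Z_i,Z_i)-\langle Y_i'(r),E_i(r)\rangle .
\end{equation}
By (a), $J$ is a constant multiple of $\det(\langle Y_i,E_j\rangle)$ on $(0,T)$, and this matrix is the identity at $r$. So $(\log J)'(r)=\sum_i\langle Y_i'(r),E_i(r)\rangle$, and summing \eqref{second} gives
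\begin{align*}
(\log J)'(r)\le{}& n\Big(-u(0)^2\langle\vec H,y\rangle+\int_0^r\big((u')^2-\kappa u^2\big)\,dt\Big)\\
&+(m-1)\int_0^r\big((v')^2-\kappa v^2\big)\,dt-\int_0^r\big(u^2\rho_n+v^2(\rho_N-\rho_n)\big)\,dt .
\end{align*}
Every solution of $w''+\kappa w=0$ satisfies $(w')^2-\kappa w^2=(ww')'$. By \eqref{initial}, the first two terms on the right are therefore $nu'(r)$ and $(m-1)v'(r)$, and their sum is $(\log a^nb^{m-1})'(r)$. Thus
\begin{equation}\label{key}
\Big(\log\frac{J}{a^nb^{m-1}}\Big)'(r)\ \le\ -\int_0^r\big((u^2-v^2)\rho_n+v^2\rho_N\big)\,dt\ \le\ 0,
\end{equation}
where the last step uses \eqref{order}.

By (a) and \eqref{initial}, $J/(a^nb^{m-1})\to1$ as $t\to0^+$. All the assertions now follow up to the first zero of $a$. If that zero occurred at some $t_0<T$, continuity would give $J(t_0)\le0$, contrary to (b).
\end{proof}

\begin{rem}[Rigidity in Proposition~\ref{comparison}]\label{rigidity}
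Suppose that $J=a^nb^{m-1}$ on $(0,T)$. Then equality holds in \eqref{key}, and hence in \eqref{second}, for all $r$ and $i$. So $Z_i-Y_i$ lies in the null space of the semidefinite form in (b), and integration by parts shows that it is a $\Sigma$-Jacobi field. Therefore so is $Z_i$. Comparing initial values, we find $X_i=aE_i$ for $i\le n$ and $X_i=bE_i$ for $i>n$.
\end{rem}

\subsection{The weighted Jacobian estimate}
Write $\phi(t)=f(\gamma(t))/N$ and $s=s_{x,y}(t)$, so that $s'=e^{-2\phi}$. Along $\gamma$, the hypothesis \eqref{curv} says precisely that $\Ric_n(\gamma',P)\ge n\kappa$, where
\begin{equation}\label{kappa}
\kappa=Ke^{-4\phi}-\phi''-(\phi')^2 .
\end{equation}
For this $\kappa$ the functions $a$ and $b$ are explicit. Indeed, if $h''+Kh=0$, then $w(t)=e^{\phi(t)}h(s(t))$ satisfies
\[
w'=\phi'w+e^{-\phi}h'(s),\qquad w''=\big(\phi''+(\phi')^2\big)w+e^{-3\phi}h''(s)=-\kappa w .
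\]
Since $\phi'(0)=\langle\vec H_f-\vec H,y\rangle$, the solutions with initial values \eqref{initial} are
\begin{equation}\label{ab}
\begin{aligned}
a&=e^{\phi(0)+\phi}\big(e^{-2\phi(0)}\cs_K(s)-\langle\vec H_f(x),y\rangle\sn_K(s)\big),\\
b&=e^{\phi(0)+\phi}\sn_K(s).
\end{aligned}
\end{equation}
For $t>0$ we have $a=\psi_sb$, where
\[
\psi_s(x,y):=e^{-\frac{2f(x)}N}\frac{\cs_K(s)}{\sn_K(s)}-\langle\vec H_f(x),y\rangle .
\]
Hence $a^nb^{m-1}=\psi_s^n\,b^N=e^{f(x)+f(\gamma(t))}\psi_s^n\sn_K^N(s)$, and Proposition~\ref{comparison} gives
\begin{equation}\label{density}
e^{-\frac{N+2}Nf(\gamma(t))}J(t)\le e^{f(x)}(\psi_s)_+^n\,\sn_K^N(s)\,s'(t),\qquad 0<t<T.
\end{equation}

\subsection{Volume of tubes and passage to the limit}\label{limit}
The sets $\{\Tcut\ge t\}\subset S^\perp\Sigma$ are closed. So the set of $(x,y,t)$ with $0<t<\Tcut(x,y)$ and $s_{x,y}(t)<S$ is $\sigma$-compact, and $\Phi$ maps it onto $C_S(\Sigma)$. The area formula, \eqref{density}, and the substitution $s=s_{x,y}(t)$ on each geodesic give
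\begin{equation}\label{tube}
\mu_f(C_S(\Sigma))\le\int_0^SW(s)\sn_K^N(s)\,ds,
\end{equation}
where
\[
W(s):=\int_\Sigma e^{f(x)}\int_{S_x^\perp\Sigma}(\psi_s)_+^n\,dy\,d\sigma(x).
\]
Here we have enlarged the range of $s$ on each geodesic to $(0,S)$, which is allowed because the integrand is nonnegative. The function $W\sn_K^N$ is bounded near $0$, since $N\ge n$.

As $s\to\infty$ we have $\cs_K(s)/\sn_K(s)\to\sqrt{-K}$. So $\psi_s$ converges, uniformly on the compact manifold $S^\perp\Sigma$, to
\[
\psi_\infty(x,y):=\sqrt{-K}\,e^{-\frac{2f(x)}N}-\langle\vec H_f(x),y\rangle ,
\]
and $W(s)$ converges to the left-hand side of \eqref{FWC}. Divide \eqref{tube} by $\int_0^S\sn_K^N$, which tends to infinity with $S$. By l'H\^opital's rule the right-hand side tends to $\lim_{s\to\infty}W(s)$. This proves Theorem~\ref{main}. \qed

\medskip

Corollary~\ref{flat} follows from the identity
\[
\int_{\mathbb S^{m-1}}\langle\xi,y\rangle_+^n\,dy
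=\frac{\pi^{\frac{m-1}2}\,\Gamma(\frac{n+1}2)}{\Gamma(\frac{n+m}2)}\,|\xi|^n
=\frac{|\mathbb S^N|}{|\mathbb S^n|}\,|\xi|^n,\qquad \xi\in\mathbb R^m,
\]
which one obtains by integrating $\langle\xi,z\rangle_+^ne^{-|z|^2}$ over $\mathbb R^m$ in polar and in Cartesian coordinates.

\subsection{The case of equality}
Let $V=\{\psi_\infty>0\}$, an open subset of $S^\perp\Sigma$. The normal connection splits $T_{(x,y)}S^\perp\Sigma$ into a horizontal part $T_x\Sigma$ and a vertical part $T_x^\perp\Sigma\cap y^\perp$, with metrics $g_{\mathcal H}$ and $g_{\mathcal V}$. For embedded $\Sigma$, the next statement is \cite[Proposition 1.10]{LW}.

\begin{prop}\label{equality}
Suppose that equality holds in Theorem~\ref{main}. Then, with $a$ and $b$ given by \eqref{ab},
\[
\Phi^*g=a^2g_{\mathcal H}+b^2g_{\mathcal V}+dt^2\qquad\text{on }V\times(0,\infty).
\]
\end{prop}

\begin{proof}
For $s>0$, let $\theta_s(x,y)$ be the value of $J/(a^nb^{m-1})$ at the time $t<\Tcut(x,y)$ for which $s_{x,y}(t)=s$. Set $\theta_s(x,y)=0$ if there is no such time. By Proposition~\ref{comparison}, $\theta_s$ lies in $[0,1]$ and is nonincreasing in $s$. Multiplying the right-hand side of \eqref{density} by $\theta_s$ turns it into an equality, so \eqref{tube} remains true with this factor inserted in the integral defining $W(s)$.

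Fix an integer $j\ge1$. The range $s\le j$ makes a bounded contribution to \eqref{tube}, and $\theta_s\le\theta_j$ for $s\ge j$. Passing to the limit as in Subsection~\ref{limit}, we obtain
\[
\RV_{\mu,K}(\Sigma)\le\int_V\theta_j\,e^{f(x)}\psi_\infty^n\,dy\,d\sigma .
\]
Equality in \eqref{FWC} therefore forces $\theta_j=1$ almost everywhere on $V$, for every $j$. So for almost every $(x,y)\in V$ we have $\Tcut(x,y)=\infty$ and $J=a^nb^{m-1}$ on $(0,\infty)$. For these $(x,y)$, Remark~\ref{rigidity} and (a) give the stated formula. Both sides of the formula are continuous and $V$ is open, so it holds on all of $V\times(0,\infty)$.
\end{proof}

\end{document}
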